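# Uniqueness for Cahn–Hilliard systems with singular potentials and nonlinear mass sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak solutions of the Cahn–Hilliard system with a singular potential, a Lipschitz mass source and no-flux boundary conditions are unique and depend Lipschitz continuously on the data. The result holds in dimensions up to three and for any number of components, and it covers the logarithmic and obstacle potentials. Uniqueness also holds when some components are initially absent and are produced by the source. No separation from the pure phases is needed. This settles uniqueness for double obstacle inpainting, for three-dimensional models with proliferation, and for the RNA–protein system studied by Grasselli, Scarpa and Signori.

## 1. Introduction

Consider volume fractions $a=(a_1,\dots,a_n)$ governed by
$$
\partial_t a=M\Delta\mu+S,\qquad \mu\in-\Gamma\Delta a+\partial F(a)+h,\qquad \partial_{\mathbf n}a=\partial_{\mathbf n}\mu=0\ \text{ on }\partial\Omega. \tag{1}
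$$
The convex potential $F$ is infinite outside the Gibbs simplex. The term $h$ contains the derivative of the nonconvex part of the potential, and the source $S$ depends on the solution.

The classical uniqueness proof tests the difference of two solutions $a,b$ in $H^{-1}$ and uses the monotonicity of $\partial F$. If the spatial means $\bar a,\bar b$ differ, this leaves the term $(\bar\mu^a-\bar\mu^b)\cdot(\bar a-\bar b)$. The available bounds make this term only linear in $a-b$, so Gronwall's lemma fails.

### Previous results

Uniqueness is classical without a source [2, 12]. It is also known for Oono's affine source, where the mean solves a closed ODE [9]. The obstruction can be avoided by adding viscosity [3] or by imposing Dirichlet conditions [7].

For (1) with general solution-dependent sources, there are several existence theorems [8, 15], including some for pure initial phases [10, 11]. To my knowledge, the state of the uniqueness problem is as follows.

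* Lam [13] treats the scalar logarithmic equation in two dimensions, using strict separation of solutions from the pure phases. Strict separation is not known in three dimensions and is false for obstacle potentials.
* Garcke, Lam and Styles [8] prove existence for double obstacle inpainting. They identify the difference of the means as the obstruction to uniqueness.
* Grasselli, Scarpa and Signori [10] state three-dimensional uniqueness for their RNA–protein system as an open problem. In two dimensions, after modifying the potential, they show that solutions which agree at a positive time agree afterwards.
* Lasarzik, Rocca and Schimperna [14] point in 2026 to the same difficulty with nonlinear sources, even for weak–strong uniqueness.

### What is new

Theorem 1 is a Lipschitz stability estimate for solutions with different, time-dependent masses. Theorem 2 and Corollary 3 deduce uniqueness for nonlinear sources and for coupled systems. Compared with [13], they allow three dimensions, several components, obstacle potentials and initially absent components.

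The starting point is the idea of Frigeri, Lam, Rocca and Schimperna [6]. They treat the vector of means as the solution of an ODE and confine it inside the simplex by an inward-pointing condition. Its distance from the boundary then controls the singular term, which gives existence.

We use this confinement to compare two solutions. It forces the phases of the midpoint $c=(a+b)/2$ to overlap. On the overlap we construct a corrector $g$ that carries the whole mass difference, and we use $c\pm g/2$ as competitors. The means of the chemical potentials drop out. The singular potential contributes only a second difference, which is quadratic in $\bar a-\bar b$.

The corrector is analogous to Almgren's volume-fixing variations [1]. It is built from a version of the degenerate mobility matrix of [5].

## 2. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected open set that is convex or of class $C^{1,1}$. We normalize Lebesgue measure on $\Omega$ to have mass one. An integral without limits is over $\Omega$. We write $\bar v=\int v$, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $\|\cdot\|=\|\cdot\|_2$. For $n\ge2$ put
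$$
X=\{y\in\mathbb R^n:\textstyle\sum y_i=0\},\qquad \mathbb A=\{y\in\mathbb R^n:\sum y_i=1\},\qquad \mathbb G=\mathbb A\cap[0,1]^n,
$$
$$
H=L^2(\Omega;X),\qquad V=H^1(\Omega;X),\qquad \mathcal K=H^1(\Omega;\mathbb G).
$$
The mean of $S\in V'$ is defined by testing with constants, so $|\bar S|\le\|S\|_{V'}$. The maps $M,\Gamma:X\to X$ are constant, symmetric and positive definite.

We take $F(y)=\sum_i f_i(y_i)$ on $\mathbb G$ and $F=+\infty$ on $\mathbb A\setminus\mathbb G$. Gradients and subdifferentials in $y$ are taken along $\mathbb A$. Throughout we assume:

**(F)** Each $f_i:[0,1]\to[0,\infty]$ is convex and lower semicontinuous, and belongs to $C^{1,1}([\delta,1])$ for every $\delta\in(0,1)$.

For initially absent components we also use:

**(F+)** Each $s^2f_i''(s)$ is essentially bounded on $(0,1)$.

Up to additive constants, both conditions hold for $f_i(s)=s\log s$, for $f_i=0$ (the obstacle potential), and for $f_i(s)=-\log s$. Set
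$$
Q(v)=\tfrac12\int\Gamma\nabla v:\nabla v,\qquad E(v)=Q(v)+\int F(v).
$$

**Definition.** Let $S,h\in L^2(0,T;V')$. A *solution with forcing $(S,h)$* is a $\mathbb G$-valued function $a\in L^\infty(0,T;H^1)$ with $\partial_ta\in L^2(0,T;V')$ and the following property. For a.e. $t$ we have $E(a(t))<\infty$, and there is $\mu(t)\in V$ such that
$$
\langle\partial_ta,\phi\rangle+\int M\nabla\mu:\nabla\phi=\langle S,\phi\rangle\qquad(\phi\in V), \tag{2}
$$
$$
\langle\mu-h,v-a\rangle\le E(v)-E(a)\qquad(v\in\mathcal K). \tag{3}
$$

By convexity, every weak solution in the usual sense satisfies (3). No time integrability of $\bar\mu$ is required. Every solution belongs to $C([0,T];L^2)$, obeys its $H^1$ bound at every time, and satisfies
$$
\bar a'=\bar S,\qquad \|\nabla\mu\|\le C(\|\partial_ta\|_{V'}+\|S\|_{V'}). \tag{4}
$$
Uniqueness refers to $a$, which determines $\nabla\mu$.

**Theorem 1 (stability).** Let $a,b$ be solutions with forcings $(S^a,h^a)$ and $(S^b,h^b)$. Suppose that their norms in $L^\infty(0,T;H^1)$, and the norms of their time derivatives in $L^2(0,T;V')$, are at most $R$. Put $u=a-b$, $S=S^a-S^b$, $h=h^a-h^b$, and
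$$
Y(t)=\sup_{[0,t]}\|u\|_{V'}^2+\int_0^t\|u\|_V^2,\qquad 
D(t)=\|u(0)\|_{V'}^2+\int_0^t\big(\|S\|_{V'}^2+\|h\|_{V'}^2\big).
$$
Let $\rho>0$.

(i) If $\bar a_i\ge\rho$ on $[0,T]$ for all $i$, then $Y(t)\le CD(t)$.

(ii) Assume (F+), $\bar a(0)=\bar b(0)$, and $\bar a_i(t)\ge\rho t$ on $[0,T]$ for all $i$. Assume also that $a,b$ have norm at most $R$ in $L^4(0,T;H^2)$. Then
$$
Y(t)\le C\Big(D(t)+t^{1/12}\|\bar S\|_{L^4(0,t)}^2\Big).
$$

The constant $C$ depends only on $\Omega,M,\Gamma,(f_i),T,R,\rho$.

By Lemma 7 below, the $L^4(0,T;H^2)$ regularity in (ii) is automatic when $h^a,h^b\in L^2(0,T;V)$.

Now let $\pi:\mathbb G\to X$ be Lipschitz. Let $\mathcal S:(0,T)\times L^2(\Omega;\mathbb G)\to H$ be measurable in $t$. It may be nonlocal in space. Assume that, for some $\Lambda,\kappa>0$ and all $t,v,v',i$,
$$
\|\mathcal S(t,v)\|\le\Lambda,\qquad \|\mathcal S(t,v)-\mathcal S(t,v')\|\le\Lambda\|v-v'\|, \tag{S1}
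$$
$$
\overline{\mathcal S_i(t,v)}\ge-\kappa\bar v_i. \tag{S2}
$$
Condition (S2) is our form of the inward-pointing condition of [6].

**Theorem 2 (well-posedness).** Let $a_0\in\mathcal K$ with $E(a_0)<\infty$. Assume one of the following:

(a) $\bar a_{0,i}>0$ for all $i$;

(b) (F+) holds, and $\liminf_{t\downarrow0}\overline{\mathcal S_i(t,a_0)}>0$ for each $i$ with $\bar a_{0,i}=0$.

Then there is exactly one solution $a$ on $[0,T]$ with forcing $(\mathcal S(\cdot,a),\pi(a))$ and $a(0)=a_0$. It belongs to $L^4(0,T;H^2)$. One can choose $\mu\in L^2(\tau,T;V)$ for all $\tau>0$, and the inclusion in (1) holds a.e.

Let $b$ be any other solution of the same equation, with $\bar b(0)=\bar a_0$ in case (b). Then
$$
\|a-b\|_{C([0,T];V')}+\|a-b\|_{L^2(0,T;V)}\le C\|a_0-b(0)\|_{V'}. \tag{5}
$$
The constant is uniform over pairs of initial data with bounded energy and with all masses bounded away from zero.

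For coupled systems, let $\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ take values in $\mathbb R^l$. Consider (2)–(3) with forcing $\big(\Sigma(a,\sigma),\,\pi(a)-B_1\sigma\big)$, together with the weak no-flux formulation of
$$
\partial_t\sigma=\Delta(\sigma-B_2a)+\mathcal R(a,\sigma). \tag{6}
$$
Here $B_1:\mathbb R^l\to X$ and $B_2:\mathbb R^n\to\mathbb R^l$ are linear, and $\Sigma$ takes values in $X$. We assume
$$
|(\Sigma,\mathcal R)(y,\sigma)-(\Sigma,\mathcal R)(y',\sigma')|\le\Lambda\big(|\sigma-\sigma'|+(1+|\sigma|+|\sigma'|)|y-y'|\big). \tag{7}
$$

**Corollary 3.** Let $(a,\sigma)$ solve this system. Suppose that, for some $\rho>0$, either all $\bar a_i\ge\rho$ on $[0,T]$, or (F+) holds and all $\bar a_i(t)\ge\rho t$ on $[0,T]$. Then $(a,\sigma)$ is the only solution with its initial data.

## 3. The mass corrector

The first lemma turns confinement of the mean into overlap of the phases. It uses the device of Modica and Mortola [17].

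**Lemma 4.** Let $r>0$ and let $\psi\in H^1(\Omega;[0,1])$ satisfy $r\le\bar\psi\le1-r$. Then $J=\int\psi(1-\psi)$ is positive, and
$$
J^{-1}\le C\big(r^{-1}+r^{-4/3}\|\nabla\psi\|^2\big),\qquad 
J^{-1}\le C\big(r^{-1}+r^{-8/9}\|\nabla\psi\|_4^{4/3}\big). \tag{8}
$$

*Proof.* Let $\theta=3\psi^2-2\psi^3$, which takes values in $[0,1]$. Then $|\theta-\psi|\le\psi(1-\psi)$ and $\nabla\theta=6\psi(1-\psi)\nabla\psi$. Hölder's inequality gives
$$
\|\nabla\theta\|_1\le6J^{1-1/p}\|\nabla\psi\|_p .
$$
The function $s(1-s)$ is $1$-Lipschitz on $[0,1]$, so
$$
\frac r2\le\bar\psi(1-\bar\psi)\le J+\bar\theta(1-\bar\theta)
=J+\int\theta(1-\theta)+\int|\theta-\bar\theta|^2\le3J+\int|\theta-\bar\theta|^{3/2}.
$$
Since $d\le3$, the Sobolev–Poincaré inequality $\|\theta-\bar\theta\|_{3/2}\le C\|\nabla\theta\|_1$ holds. Hence
$$
\frac r2\le3J+C\big(J^{1-1/p}\|\nabla\psi\|_p\big)^{3/2}.
$$
One of the two terms on the right is at least $r/4$. Taking $p=2$ and $p=4$ gives (8). ∎

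Fix a smooth function $\chi$ on $[0,1]$ with $0\le\chi(s)\le s$. For $y\in\mathbb G$ define $G(y):X\to X$ by
$$
(G(y)\ell)_i=\sum_j\chi(y_i)\chi(y_j)(\ell_i-\ell_j).
$$
For $c\in\mathcal K$ put
$$
\overline G=\int G(c),\qquad W_{ij}=\int\chi(c_i)\chi(c_j),\qquad 
\omega=\min_{\emptyset\ne I\subsetneq\{1,\dots,n\}}\ \sum_{i\in I,\,j\notin I}W_{ij}.
$$
When $\chi(s)=s$, the sum associated with $I$ equals $\int c_I(1-c_I)$, where $c_I=\sum_{i\in I}c_i$. Lemma 4 then bounds $\omega$ from below.

The next lemma is the familiar fact that no edge of an electrical network carries more than the total injected current.

**Lemma 5.** If $\omega>0$, then $\overline G$ is invertible on $X$, and for all $\ell\in X$,
$$
|\ell|\le C_n\,\omega^{-1}|\overline G\ell|,\qquad \|G(c)\ell\|_1\le C_n|\overline G\ell|. \tag{9}
$$

*Proof.* For $s\in\mathbb R$ let $I=\{i:\ell_i>s\}$. By symmetry of $W$,
$$
\sum_{i\in I,\,j\notin I}W_{ij}(\ell_i-\ell_j)=\sum_{i\in I}(\overline G\ell)_i\le\sqrt n\,|\overline G\ell|.
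$$
All terms on the left are nonnegative. So each gap between consecutive values of the $\ell_i$ is at most $\sqrt n|\overline G\ell|/\omega$. Since $\sum\ell_i=0$, the first bound follows, and with it invertibility.

The same display gives $W_{ij}|\ell_i-\ell_j|\le\sqrt n|\overline G\ell|$ for every pair $i,j$. Summing over all pairs gives the second bound. ∎

We call $\chi$ *admissible* if
$$
K:=\sum_i\ \sup_{0<s\le1}\chi(s)^2\operatorname{Lip}\big(f_i';[s/2,1]\big)<\infty.
$$
Under (F), every $\chi$ that vanishes near $0$ is admissible. Under (F+), so is $\chi(s)=s$.

**Lemma 6 (corrected monotonicity).** Let $a,b\in\mathcal K$ have finite energy. Suppose that $\nu^a,\nu^b\in V'$ satisfy
$$
\langle\nu^a,v-a\rangle\le E(v)-E(a),\qquad \langle\nu^b,v-b\rangle\le E(v)-E(b)\qquad(v\in\mathcal K).
$$
Let $\chi$ be admissible and let $\lambda\in X$ satisfy $|\lambda|\le\frac12$. Put $c=(a+b)/2$, $u=a-b$ and $g=G(c)\lambda$. Then
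$$
\langle\nu^a-\nu^b,u-g\rangle\ge Q(u)-Q(g)-2K|\lambda|^2. \tag{10}
$$

*Proof.* Since $\sum_j\chi(c_j)\le1$, we have $|g_i|/2\le\chi(c_i)|\lambda|\le c_i/2$. Also $\sum g_i=0$. Hence $v^\pm=c\pm g/2$ belong to $\mathcal K$, and $v_i^\pm\in[c_i/2,1]$.

Where $c_i=0$ we have $g_i=0$. Elsewhere we apply Taylor's formula to $f_i$. Together with convexity, this gives
$$
F(v^+)+F(v^-)\le2F(c)+K|\lambda|^2\le F(a)+F(b)+K|\lambda|^2 .
$$
The parallelogram identity gives
$$
Q(v^+)+Q(v^-)-Q(a)-Q(b)=\tfrac12\big(Q(g)-Q(u)\big).
$$
Finally, $v^+-a=-(u-g)/2$ and $v^--b=(u-g)/2$. Use $v^+$ in the inequality for $a$, use $v^-$ in the inequality for $b$, and add. ∎

## 4. Proof of Theorem 1

Put $c=(a+b)/2$, $m=\bar u$ and $k=\|\partial_ta\|_{V'}+\|\partial_tb\|_{V'}$. Then $m'=\bar S$ and $\|k\|_{L^2(0,T)}\le2R$.

### Step 1. Choice of the corrector

In case (i), all $\bar c_i\ge\rho/2$. By Lemma 4, the choice $\chi(s)=s$ gives $\omega\ge\omega_0>0$, where $\omega_0$ depends only on $\Omega,n,R,\rho$. Choose instead $\chi$ equal to $0$ on $[0,\delta]$ and to $s$ on $[2\delta,1]$. This changes each $W_{ij}$ by at most $4\delta$. For $\delta=\omega_0/(2n^2)$ we obtain an admissible $\chi$ with $\omega\ge\omega_0/2$ on $[0,T]$.

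In case (ii), take $\chi(s)=s$. Lemma 4 gives, for $t>0$,
$$
\omega(t)^{-1}\le Ct^{-4/3},\qquad \omega(t)^{-1}\le C\big(t^{-1}+t^{-8/9}\|\nabla c(t)\|_4^{4/3}\big). \tag{11}
$$

In both cases define, for $t>0$,
$$
\lambda=\overline G^{-1}m,\qquad g=G(c)\lambda,\qquad z=u-g.
$$
Then $\bar z=0$. On $(0,T]$, the vector $\lambda$ is continuous and $z$ is continuous in $H$. The $H^1$ bound on $c$ and (9) give
$$
\|g\|_V\le C|\lambda|,\qquad \|g\|^2\le\|g\|_1\|g\|_\infty\le C|m||\lambda|,\qquad |\lambda|\le C|m|/\omega. \tag{12}
$$

Let $w$ be the mean-zero solution of $-M\Delta w=z$, $\partial_{\mathbf n}w=0$. Put $\|z\|_*^2=\int z\cdot w$. On mean-zero functions this norm is equivalent to the $V'$ norm. Write $\|\phi\|_Z=\|\phi\|_V+\|\phi\|_\infty$. Elliptic regularity, Agmon's inequality and $\|z\|^2\le C\|z\|_*\|z\|_V$ give
$$
\|w\|_Z\le C\|z\|_*^{1/2}\|z\|^{1/2}\le C\|z\|_*^{3/4}\|z\|_V^{1/4}\le C\|z\|_V. \tag{13}
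$$
In particular, $w$ is continuous on $(0,T]$ in the norm $\|\cdot\|_Z$.

### Step 2. Time increments

Let $0<s<t$, $\ell\in X$ and $\phi\in V\cap L^\infty$. Then
$$
\int\big(G(c(t))-G(c(s))\big)\ell\cdot\phi=\int(c(t)-c(s))\cdot\psi,
$$
where
$$
\psi=\int_0^1\nabla_y\big[G(y)\ell\cdot\phi\big]_{y=(1-r)c(s)+rc(t)}\,dr.
$$
Since $G$ is smooth and $c$ is bounded in $H^1$, we have $\|\psi\|_V\le C|\ell|\|\phi\|_Z$. Therefore
$$
\Big|\int\big(G(c(t))-G(c(s))\big)\ell\cdot\phi\Big|\le C|\ell|\,\|\phi\|_Z\int_s^tk. \tag{14}
$$
Taking $\phi$ constant gives $|(\overline G(t)-\overline G(s))\ell|\le C|\ell|\int_s^tk$.

Now use the identities
$$
g(t)-g(s)=\big(G(c(t))-G(c(s))\big)\lambda(s)+G(c(t))\big(\lambda(t)-\lambda(s)\big),
$$
$$
\overline G(t)\big(\lambda(t)-\lambda(s)\big)=m(t)-m(s)-\big(\overline G(t)-\overline G(s)\big)\lambda(s).
$$
By (14) and the second bound in (9),
$$
\Big|\int(g(t)-g(s))\cdot\phi\Big|\le C\|\phi\|_Z\Big(\int_s^t|\bar S|+|\lambda(s)|\int_s^tk\Big). \tag{15}
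$$
No factor $\omega^{-1}$ appears here, which is essential in case (ii).

By symmetry of the map $z\mapsto w$,
$$
\|z(t)\|_*^2-\|z(s)\|_*^2=\int(z(t)-z(s))\cdot(w(t)+w(s)).
$$
With (15), this shows that $\|z\|_*^2$ is locally absolutely continuous on $(0,T]$. Dividing by $t-s$ and passing to the limit at Lebesgue points, we get
$$
\frac12\frac d{dt}\|z\|_*^2\le\langle\partial_tu,w\rangle+C\|w\|_Z\big(|\bar S|+k|\lambda|\big)\quad\text{a.e.} \tag{16}
$$

### Step 3. The differential inequality

We claim that, for some $\gamma>0$ and a.e. $t$,
$$
\frac d{dt}\|z\|_*^2+\gamma\|z\|_V^2\le C\Big(\|S\|_{V'}^2+\|h\|_{V'}^2+|\lambda|^2+k|\lambda|\,\|w\|_Z\Big). \tag{17}
$$

Suppose first that $|\lambda(t)|\le\frac12$, and put $\mu=\mu^a-\mu^b$. By (2) and the definition of $w$,
$$
\langle\partial_tu,w\rangle=\langle S,w\rangle-\langle h,z\rangle-\langle\mu-h,z\rangle.
$$
Lemma 6, the inequality $Q(u)\ge\frac12Q(z)-Q(g)$, and (12) give
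$$
\langle\mu-h,z\rangle\ge\tfrac12Q(z)-C|\lambda|^2.
$$
Since $\bar z=0$, the form $Q(z)$ controls $\|z\|_V^2$. Now (17) follows from (16), (13) and Young's inequality.

Suppose instead that $|\lambda(t)|>\frac12$. Then
$$
\langle\partial_tu,w\rangle\le k\|w\|_V\le2k|\lambda|\|w\|_Z,\qquad \|z\|_V\le2R+C|\lambda|\le C|\lambda|.
$$
So (17) again follows from (16) and (13).

### Step 4. Size of the corrector

Fix $t\in(0,T]$. Let $N$ be the right-hand side of the estimate to be proved, without its constant. We may assume that $N<\infty$. We claim that
$$
\sup_{(0,t]}\|g\|^2+\|\lambda\|_{L^{8/3}(0,t)}^2\le CN. \tag{18}
$$

In case (i), the equation $m'=\bar S$ gives $|m|^2\le CD(t)$ on $[0,t]$. Then (18) follows from (12).

In case (ii), put $\beta=\|\bar S\|_{L^4(0,t)}$. Since $m(0)=0$, we have $|m(s)|\le\beta s^{3/4}$ for $s\le t$. By (11) and (12),
$$
\|g(s)\|^2\le C\beta^2s^{1/6},\qquad |\lambda(s)|\le C\beta\big(s^{-1/4}+s^{-5/36}\|\nabla c(s)\|_4^{4/3}\big).
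$$
The Gagliardo–Nirenberg inequality $\|\nabla c\|_4^2\le C\|c\|_\infty\|c\|_{H^2}$ bounds $\|\nabla c\|_4^{4/3}$ in $L^6(0,T)$. Also $s^{-5/36}\in L^6(0,T)$ and $s^{-1/4}\in L^3(0,T)$. Hence
$$
\|\lambda\|_{L^{8/3}(0,t)}\le t^{1/24}\|\lambda\|_{L^3(0,t)}\le Ct^{1/24}\beta,
$$
which proves (18).

### Step 5. Conclusion

By (12) and (18), the quantity
$$
U=\sup_{(0,t]}\|z\|_*^2+\int_0^t\|z\|_V^2
$$
is finite, and $\limsup_{\tau\downarrow0}\|z(\tau)\|_*^2\le CN$. By (13), $\big(\int_0^t\|w\|_Z^8\big)^{1/8}\le CU^{1/2}$.

Integrate (17) from $\tau$ to $s\le t$ and let $\tau\downarrow0$. Hölder's inequality with exponents $2,\ 8/3,\ 8$ gives
$$
U\le CN+C\|k\|_{L^2(0,t)}\|\lambda\|_{L^{8/3}(0,t)}U^{1/2}\le CN+C(NU)^{1/2}.
$$
Thus $U\le CN$. Since $u=z+g$, (12) and (18) yield $Y(t)\le CN$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### 5.1. Regularity and confinement

The following estimate is standard for weak solutions. We derive it from (3), so that it applies to every solution in our sense.

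**Lemma 7.** Let $a\in\mathcal K$ have finite energy. Let $\nu\in V$ satisfy $\int\nu\cdot(v-a)\le E(v)-E(a)$ for all $v\in\mathcal K$. Then $a\in H^2$, $\partial_{\mathbf n}a=0$, and
$$
\|\Delta a\|^2\le C\|\nabla\nu\|\|\nabla a\|,\qquad \nu+\Gamma\Delta a\in\partial F(a)\ \text{ a.e.}
$$

*Proof.* Take $v=(1-s\Delta)^{-1}a$ with Neumann conditions and $s>0$. This resolvent is a symmetric Markov operator. Hence $v\in\mathcal K$, and $\int F(v)\le\int F(a)$ by Jensen's inequality. Since $v-a=s\Delta v$,
$$
-s\int\nabla\nu:\nabla v\le Q(v)-Q(a)\le\int\Gamma\nabla v:\nabla(v-a)=-s\int\Gamma\Delta v\cdot\Delta v.
$$
As $\|\nabla v\|\le\|\nabla a\|$, letting $s\downarrow0$ gives the regularity and the estimate.

Next take $v=a+s\zeta(y-a)$, where $y$ is in the relative interior of $\mathbb G$ and $\zeta\in C_c^\infty(\Omega;[0,1])$. Use the convexity of $F$, divide by $s$ and let $s\downarrow0$. This gives
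$$
\int\zeta\big[(\nu+\Gamma\Delta a)\cdot(y-a)-F(y)+F(a)\big]\le0.
$$
Varying $\zeta$, and $y$ over a countable dense set, proves the inclusion. ∎

By (4) and Lemma 7, every solution with $h\in L^2(0,T;V)$ belongs to $L^4(0,T;H^2)$.

Now suppose that $a\in C([0,T];L^2(\Omega;\mathbb G))$ satisfies $a(0)=a_0$ and $\bar a'=\overline{\mathcal S(t,a)}$. By (S2), each $e^{\kappa t}\bar a_i(t)$ is nondecreasing. If $\bar a_{0,i}=0$ in case (b), then (S1) and continuity give a positive lower bound for $\bar a_i'$ near $t=0$. So there is $\rho>0$ such that, for all $i$ and all $t\in[0,T]$,
$$
\bar a_i(t)\ge\rho\ \text{ in case (a)},\qquad \bar a_i(t)\ge\rho t\ \text{ in case (b)}. \tag{19}
$$

### 5.2. Uniqueness and continuous dependence

By §5.1, Theorem 1 applies to $a$ and $b$. Since $\|u\|^2\le\|u\|_{V'}\|u\|_V$, we have $\|u\|_{L^4(0,t;H)}^2\le Y(t)$. The Lipschitz bounds on $\mathcal S$ and $\pi$ give
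$$
D(t)\le\|u(0)\|_{V'}^2+Ct^{1/2}Y(t),\qquad \|\bar S\|_{L^4(0,t)}^2\le CY(t).
$$
In either case, therefore,
$$
Y(t)\le C\|u(0)\|_{V'}^2+Ct^{1/12}Y(t). \tag{20}
$$
This proves (5) on a short interval $[0,t_0]$. On $[t_0,T]$, (19) bounds the masses of $a$ from below. The same argument with Theorem 1(i) then applies on consecutive intervals of a fixed length. This proves (5) and uniqueness.

The stated uniformity of the constant follows from (19) and the a priori bounds in §5.3.

### 5.3. Existence

**Approximation.** Let $\Pi:\mathbb A\to\mathbb G$ be the nearest-point projection. Extend the source by
$$
\tilde{\mathcal S}(t,v)=\mathcal S(t,\Pi v)+\kappa(\Pi v-v).
$$
This map is Lipschitz on $L^2(\Omega;\mathbb A)$ and satisfies (S2) there.

Let $F_\varepsilon$ be the Moreau envelope of $F$ on $\mathbb A$. It is convex and nonnegative, and increases to $F$ as $\varepsilon\downarrow0$. Its gradient is Lipschitz and satisfies $|\nabla F_\varepsilon(y)|\le(1+|y|)/\varepsilon$.

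Let $P_j$ project componentwise onto the first $j$ Neumann eigenfunctions, the first of which is constant. Choose $\varepsilon_j\downarrow0$ such that $\|v-P_jv\|\le\varepsilon_j^2\|\nabla v\|$ for all $v\in H^1$. Put $E_j=Q+\int F_{\varepsilon_j}$. Then
$$
E_j(P_jv)\le E(v)+2\varepsilon_j\|\nabla v\|\qquad(v\in\mathcal K). \tag{21}
$$
The Galerkin system
$$
\partial_ta^j=M\Delta\big(\nu^j+P_j\pi(\Pi a^j)\big)+P_j\tilde{\mathcal S}(t,a^j),\qquad 
\nu^j=-\Gamma\Delta a^j+P_j\nabla F_{\varepsilon_j}(a^j),
$$
with $a^j(0)=P_ja_0$, is a globally Lipschitz ODE. It therefore has a solution on $[0,T]$. By convexity,
$$
\int\nu^j\cdot(v-a^j)\le E_j(P_jv)-E_j(a^j)\qquad(v\in\mathcal K). \tag{22}
$$
Taking $v$ equal to a constant $y\in\mathbb G$ and using Poincaré's inequality gives
$$
\bar\nu^j\cdot(y-\bar a^j)\le F(y)+C\|\nabla\nu^j\|\|\nabla a^j\|. \tag{23}
$$
This is a form of the usual estimate for the mean chemical potential [12, 16].

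**Energy bound.** By (S2), $\bar a^j_i\ge e^{-\kappa T}\bar a_{0,i}$. The point
$$
p=\bar a^j+\frac1{2\kappa}\overline{\tilde{\mathcal S}(t,a^j)}
$$
lies in $\mathbb A$ and satisfies $p_i\ge\bar a_i^j/2$. Hence $p\in\mathbb G$.

Moreover, $F(p)\le C$. Indeed, if $\bar a_{0,i}>0$, then $p_i$ is bounded away from zero. If $\bar a_{0,i}=0$, then $E(a_0)<\infty$ forces $f_i(0)<\infty$, so $f_i$ is bounded.

Since $\bar a^j\in\mathbb G$, we have $\|\tilde{\mathcal S}(t,a^j)\|\le C(1+\|\nabla a^j\|)$. Using (23) with $y=p$, we get
$$
\int\nu^j\cdot\tilde{\mathcal S}=\int(\nu^j-\bar\nu^j)\cdot\tilde{\mathcal S}+2\kappa\,\bar\nu^j\cdot(p-\bar a^j)\le C+C\|\nabla\nu^j\|\big(1+\|\nabla a^j\|\big).
$$
Test the Galerkin equation with $\nu^j$ and use $\|\nabla\pi(\Pi a^j)\|\le C\|\nabla a^j\|$. For some $\gamma>0$ this yields
$$
\frac d{dt}E_j(a^j)+\gamma\|\nabla\nu^j\|^2\le C\big(1+E_j(a^j)\big).
$$
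By (21) and Gronwall's lemma, $E_j(a^j)$ is uniformly bounded. We also obtain bounds for $a^j$ in $L^\infty(0,T;H^1)$, for $\nabla\nu^j$ in $L^2(0,T;L^2)$, and for $\partial_ta^j$ in $L^2(0,T;V')$.

**Passage to the limit.** By the Aubin–Lions–Simon lemma, a subsequence converges to some $a$ in $C([0,T];L^2)$. Comparing with a fixed $F_\varepsilon$ and then letting $\varepsilon\downarrow0$ gives
$$
E(a(t))\le\liminf_jE_j(a^j(t))\le C\quad\text{for every }t.
$$
Thus $a(t)\in\mathcal K$ and $\bar a'=\overline{\mathcal S(t,a)}$, so (19) holds.

Fix $\tau>0$. For $t\ge\tau$ and large $j$, a ball of fixed radius in $\mathbb A$ about $\bar a^j(t)$ lies in a fixed compact subset of the relative interior of $\mathbb G$. Letting $y$ range over this ball in (23) gives
$$
|\bar\nu^j|\le C_\tau(1+\|\nabla\nu^j\|).
$$
Along a diagonal subsequence, $\nu^j\rightharpoonup\nu$ in $L^2(\tau,T;V)$ for every $\tau>0$. Equation (2) follows with $\mu=\nu+\pi(a)$.

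Finally, integrate (22) over an interval $[s,t]\subset(0,T]$ and pass to the limit, using (21) and Fatou's lemma. At the common Lebesgue points of $\nu$, $\int\nu\cdot a$ and $E(a)$, this gives (3) for all $v\in\mathcal K$. Lemma 7 gives the remaining regularity. This proves Theorem 2. ∎

### 5.4. Proof of Corollary 3

Let $(b,\sigma')$ be a second solution with the same initial data. Put $u=a-b$ and $\eta=\sigma-\sigma'$. Both $\sigma$ and $\sigma'$ belong to $C([0,T];L^2)$. By Lemma 7, both $a$ and $b$ belong to $L^4(0,T;H^2)$.

Test the difference of the equations (6) with $\eta$. By (7),
$$
\frac12\frac d{dt}\|\eta\|^2+\|\nabla\eta\|^2\le C\big(\|\nabla u\|\|\nabla\eta\|+\|\eta\|^2+\|u\|_3\|\eta\|_6\big).
$$
Sobolev's, Young's and Gronwall's inequalities give $\sup_{[0,t]}\|\eta\|^2\le CY(t)$.

Using (7) and $L^{6/5}\subset V'$, the differences of the forcings satisfy
$$
\|S\|_{V'}+\|h\|_{V'}\le C(\|\eta\|+\|u\|_3),\qquad |\bar S|\le C(\|\eta\|+\|u\|).
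$$
Also $\int_0^t\|u\|_3^2\le C\int_0^t\|u\|\|u\|_V\le Ct^{1/4}Y(t)$. Theorem 1 now gives (20) with $u(0)=0$. So $u$ and $\eta$ vanish on a short interval, and we continue to $T$ as in §5.2. ∎

## 6. Applications

**Coordinates.** Models are often written in $n-1$ independent variables $\varphi$, with $a=e+A\varphi$ for some $e\in\mathbb A$ and an isomorphism $A:\mathbb R^{n-1}\to X$. Unit mobility and unit gradient coefficient in $\varphi$ correspond to $M=AA^\top$ and $\Gamma=M^{-1}$.

For the scalar equation take $a=\big(\frac{1+\varphi}2,\frac{1-\varphi}2\big)$. Every convex lower semicontinuous potential on $[-1,1]$ that is locally $C^{1,1}$ in $(-1,1)$ is covered. To see this, subtract its tangent at $0$, absorb the slope into $\pi$, and split the remainder into its parts on $\varphi\le0$ and $\varphi\ge0$.

**Reacting mixtures.** Let $\mathcal S(t,v)(x)=S(x,t,v(x))$, where $S$ is $X$-valued, bounded, measurable and uniformly Lipschitz in its last argument. Suppose that $S$ is *quasi-positive*: $S_i(x,t,y)\ge0$ whenever $y_i=0$. Every $y\in\mathbb G$ lies within distance $\sqrt2\,y_i$ of that face. So (S2) holds and Theorem 2 applies.

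An example is the logistic proliferation term $\alpha(1-\varphi^2)$ of Khain and Sander [4]. With the logarithmic or obstacle potential, the equation is globally well posed in three dimensions for all $\varphi_0\in H^1$ with $|\varphi_0|\le1$ and $|\bar\varphi_0|<1$.

For Lipschitz sources $S=S(y)$, quasi-positivity is also necessary for global solvability from all data of type (a). Suppose that $S_i(y^*)<0$ at a point with $y_i^*=0$. By continuity we may assume that the other coordinates of $y^*$ are positive. Solving $y'=S(y)$ backwards from $y^*$ gives a spatially constant solution that starts in the interior and first reaches the boundary, at $y^*$, at a time $t_*$. By the argument of §5.2, every solution with that initial datum agrees with it up to $t_*$. Any continuation would have $\bar a_i<0$ just after $t_*$, which is impossible.

**Inpainting.** Take $S=\alpha\mathbf 1_{\Omega_0}(x)(I(x)-\varphi)$ with $\alpha>0$. Here $|I|\le1$, and the image $I$ is not identically $1$ or identically $-1$ on the undamaged region $\Omega_0$. This source is quasi-positive, and (b) holds at both pure phases.

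For the double obstacle and logarithmic potentials, the solution is therefore unique for every $\varphi_0\in H^1$ with $|\varphi_0|\le1$. In particular, the solution of [8, Theorem 1] is unique under exactly the hypotheses of that theorem.

**Tumor growth.** Corollary 3 covers nutrient models with chemotaxis ($B_1$), active transport ($B_2$), and proliferation terms $(\alpha\sigma-\beta)p(\varphi)$ with $p$ Lipschitz. With no-flux conditions and no viscosity, weak solutions are unique as long as $\bar\varphi$ stays in $(-1,1)$.

**RNA–protein dynamics.** The system in [10] has the three-component logarithmic potential, with $a=(\varphi_1,\varphi_2,1-\varphi_1-\varphi_2)$ and $\varphi_1(0)=\varphi_2(0)=0$. For $i=1,2$, its sources and auxiliary equations are
$$
S_i=\alpha_i\sigma_0\sigma_i-\beta_i\varphi_i,\qquad \partial_t\sigma_i=\Delta\sigma_i-S_i,\qquad \partial_t\sigma_0=\Delta\sigma_0-S_1-S_2,
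$$
with positive rates $\alpha_i,\beta_i$. The weak solutions constructed in [10] belong to our class and satisfy $c_*\le\sigma_0,\sigma_1,\sigma_2\le1$ for some $c_*>0$. After truncating the variables $\sigma_j$ in the reaction terms, (7) holds.

We have $\bar\varphi_i'\ge\alpha_ic_*^2-\beta_i\bar\varphi_i$, so $\bar\varphi_i(t)\ge\rho t$ on $[0,T]$ for some $\rho>0$. The quantity $\bar\varphi_1+\bar\varphi_2+\bar\sigma_0$ is conserved and is at most one, so $\bar a_3\ge c_*$.

Corollary 3 therefore shows that these solutions are unique from $t=0$, in two and three dimensions, with the unmodified potential. This answers the uniqueness question raised in [10].

**Scope.** The proofs use constant mobility. They do not cover an initially absent component whose production rate also vanishes initially.

## References

1. F. J. Almgren, *Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints*, Mem. Amer. Math. Soc. 165 (1976).
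2. J. F. Blowey, C. M. Elliott, *The Cahn–Hilliard gradient theory for phase separation with non-smooth free energy. Part I*, European J. Appl. Math. 2 (1991).
3. P. Colli, G. Gilardi, D. Hilhorst, *On a Cahn–Hilliard type phase field system related to tumor growth*, arXiv:1401.5943.
4. E. Khain, L. M. Sander, *Generalized Cahn–Hilliard equation for biological applications*, Phys. Rev. E 77 (2008).
5. C. M. Elliott, H. Garcke, *Diffusional phase transitions in multicomponent systems with a concentration dependent mobility matrix*, Physica D 109 (1997).
6. S. Frigeri, K. F. Lam, E. Rocca, G. Schimperna, *On a multi-species Cahn–Hilliard–Darcy tumor growth model with singular potentials*, arXiv:1709.01469.
7. H. Garcke, K. F. Lam, *Analysis of a Cahn–Hilliard system with non-zero Dirichlet conditions modeling tumor growth with chemotaxis*, arXiv:1604.00287.
8. H. Garcke, K. F. Lam, V. Styles, *Cahn–Hilliard inpainting with the double obstacle potential*, arXiv:1801.05527.
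9. A. Giorgini, M. Grasselli, A. Miranville, *The Cahn–Hilliard–Oono equation with singular potential*, Math. Models Methods Appl. Sci. 27 (2017).
10. M. Grasselli, L. Scarpa, A. Signori, *On a phase field model for RNA–protein dynamics*, arXiv:2203.03258.
11. M. Grasselli, L. Scarpa, A. Signori, *Cahn–Hilliard equations with singular potential, reaction term and pure phase initial datum*, arXiv:2404.12113.
12. N. Kenmochi, M. Niezgódka, I. Pawłow, *Subdifferential operator approach to the Cahn–Hilliard equation with constraint*, J. Differential Equations 117 (1995).
13. K. F. Lam, *Global and exponential attractors for a Cahn–Hilliard equation with logarithmic potentials and mass source*, J. Differential Equations 312 (2022).
14. R. Lasarzik, E. Rocca, G. Schimperna, *Weak solutions and weak-strong uniqueness for a Cahn–Hilliard type model with chemotaxis*, arXiv:2604.18211.
15. A. Miranville, *The Cahn–Hilliard equation with a nonlinear source term*, J. Differential Equations 294 (2021).
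16. A. Miranville, S. Zelik, *Robust exponential attractors for Cahn–Hilliard type equations with singular potentials*, Math. Methods Appl. Sci. 27 (2004).
17. L. Modica, S. Mortola, *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B 14 (1977).
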